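\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nor}{N}

\title{Invariance principle for strongly Rayleigh measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus, Kindler, Mossel and Wimmer proved that a harmonic multilinear polynomial with low degree and low influences has nearly the same law on a slice of the Boolean cube as in Gaussian space. They asked whether harmonicity can be dropped, and whether the slice can be replaced by a negatively associated measure.

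We extend their theorem to strongly Rayleigh measures, a class of negatively associated measures that contains slices, product measures, determinantal measures and random spanning trees. If the pairwise covariances are at most $\rho$ in absolute value, then every normalized multilinear polynomial of degree $d$ with influences at most $\tau$ is within Wasserstein distance $C^d(\tau+\rho)^c$ of an explicit polynomial in the matching Gaussian vector. Neither symmetry nor harmonicity is needed. With no assumption on the covariances, the polynomial is still close in law to a Gaussian polynomial of degree at most $d$, uniformly as $\tau\to0$.

Negative association alone does not suffice. Invariance fails for a linear function under negatively associated measures that are supported on the slice and match any fixed number of its moments.
\end{abstract}

\section{Introduction}

The invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO} allows one to replace the independent inputs of a low-degree, low-influence multilinear polynomial by Gaussians while barely changing its law. The replacement is made one coordinate at a time, and each step uses independence.

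Filmus, Kindler, Mossel and Wimmer~\cite[Theorem 5.8]{FKMW} obtained such a principle for a dependent vector, the uniform point of the slice $\binom{[n]}{pn}$. It applies to \emph{harmonic} multilinear polynomials, those with $\sum_i\partial_if=0$. For degree $d$ and influences at most $\tau$, their proof bounds the error on Lipschitz tests by $C_p^d(\tau^{1/30}+n^{-1/60})$. Filmus and Mossel~\cite{FM} then compared the slice with the cube for degrees up to $o(\sqrt n)$, with no condition on influences. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM} treated the multislice. All three arguments use the symmetry of the measure under permutations of the coordinates.

The third open problem in~\cite{FKMW} asks for an invariance principle for negatively associated vectors, where there is no such symmetry. We show that the principle fails for this class, and that it holds for the subclass of \emph{strongly Rayleigh} vectors introduced by Borcea, Br\"and\'en and Liggett~\cite{BBL}. The positive results can be summarized as follows.

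\begin{theorem}\label{thm:intro}
Let $X\in\{0,1\}^n$ be strongly Rayleigh, let $f$ be a multilinear polynomial of degree $d$, and put $\hat f(S)=\EE[\partial_Sf(X)]$. Suppose that $\sum_S\hat f(S)^2\le1$ and that $\sum_{S\ni i}\hat f(S)^2\le\tau$ for all $i$.
\begin{enumerate}
\item[(a)] If $|\Cov(X_i,X_j)|\le\rho$ for $i\ne j$, then $f(X)$ is within Wasserstein distance $C^d(\tau+\rho)^c$ of $\tilde f(G)$. Here $G$ is the Gaussian vector with the mean and covariance of $X$, $\tilde f$ is an explicit multilinear polynomial, and $C,c>0$ are absolute constants.
\item[(b)] In all cases, $f(X)$ is within Wasserstein distance $\epsilon_d(\tau)$ of a Gaussian polynomial of degree at most $d$, where $\epsilon_d(\tau)\to0$ as $\tau\to0$.
\end{enumerate}
\end{theorem}

For product measures, and for harmonic polynomials on the slice, $\tilde f=f$. Part (a) implies the main theorem of~\cite{FKMW}. It also yields an invariance principle on the slice for non-harmonic polynomials, which answers the first open problem there.

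The limit theorems for general strongly Rayleigh measures that we know from the literature concern linear statistics: see Liggett~\cite{Liggett}, Ghosh, Liggett and Pemantle~\cite{GLP}, and Michelen and Sahasrabudhe~\cite{MS}. In Theorem~\ref{thm:intro} the degree is arbitrary and the approximating law need not be normal. We do not improve on~\cite{FM} for the comparison of the slice with the cube. The exponent of $\rho$ in (a) is not claimed to be optimal, and our proof of (b) gives no rate.

To prove (a) we replace the coordinatewise hybrid argument by Eldan's stochastic localization~\cite{Eldan}, which Eldan, Mikulincer and Zhai~\cite{EMZ} applied to the central limit theorem. To prove (b) we adapt the decomposition of Gaussian polynomials due to De and Servedio~\cite{DS}; see also Jones~\cite{Jones}.

\paragraph*{Paper organization}
Section~\ref{sec:overview} states the results in full, and Section~\ref{sec:prel} collects the tools. Section~\ref{sec:small} shows that small covariances force small higher cumulants. Parts (a) and (b) are proved in Sections~\ref{sec:invariance} and~\ref{sec:general}. The counterexample is in Section~\ref{sec:na}, and Section~\ref{sec:open} lists some remaining questions.

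\section{Overview}\label{sec:overview}

\subsection{Basic definitions}

\paragraph*{Measures}
A random vector $X\in\{0,1\}^n$ is \emph{negatively associated} if increasing functions of disjoint sets of coordinates have non-positive covariance. It is \emph{strongly Rayleigh} if its generating polynomial $g(w)=\EE\prod_iw_i^{X_i}$ is \emph{stable}, that is, nonzero whenever all $w_i$ have positive imaginary part.

We write $\nu_{pn}$ for the uniform measure on $\binom{[n]}{pn}$, which is strongly Rayleigh, and $\mu_p$ for the product measure with the same marginals. The product of $n$ copies of $\Nor(p,p(1-p))$ is $\cG_p$, and $\gamma_p$ is $\cG_p$ conditioned on $\sum_ix_i=pn$. The Wasserstein distance $d_W(A,B)$ is the supremum of $|\EE\psi(A)-\EE\psi(B)|$ over $1$-Lipschitz $\psi\colon\RR\to\RR$.

\paragraph*{Influences}
For a polynomial $P$ let $\|P\|_*^2=\sum_\alpha(\partial^\alpha P(0))^2$, summing over multi-indices. For multilinear $P$ this is the sum of the squared coefficients. Given $X$ and a polynomial $f$, define
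\[
\bar f(z)=\EE f(X+z),\qquad \hat f(\alpha)=\EE\,\partial^\alpha f(X),\qquad
\|f\|_X^2=\|\bar f\|_*^2=\sum_\alpha\hat f(\alpha)^2,\qquad \Inf_i[f]=\|\partial_if\|_X^2 .
\]
For $X\sim\mu_p$ and multilinear $f$, the numbers $(p(1-p))^{|S|/2}\hat f(S)$ are the Fourier coefficients. So in that case these are the usual norm and influences, up to a factor $C_p^d$.

\paragraph*{The Gaussian counterpart}
The map $f\mapsto\bar f$ preserves the top-degree part and is therefore invertible. Its inverse produces the Appell (or Wick) polynomials of $X$~\cite{GS}. Let $G$ be the Gaussian vector with the mean and covariance of $X$. We define $\tilde f$ to be the unique polynomial with
\[
\EE\tilde f(G+z)=\EE f(X+z)\quad\text{for all }z\in\RR^n .
\]
It has the same degree as $f$, and it is multilinear if $f$ is.

\subsection{Invariance principle}

\begin{theorem}\label{thm:main}
Let $\rho,\tau\in[0,1]$ and $d\ge1$. Let $X$ be strongly Rayleigh with $|\Cov(X_i,X_j)|\le\rho$ for all $i\neq j$. Let $f$ be multilinear of degree at most $d$, with $\|f\|_X\le1$ and $\Inf_i[f]\le\tau$ for all $i$. For every $\psi\in C^4(\RR)$ with bounded derivatives of orders $2,3,4$,
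\[
|\EE\psi(f(X))-\EE\psi(\tilde f(G))|\le C^d\left(\|\psi''\|_\infty\,\rho^{1/88}+\|\psi'''\|_\infty\sqrt\tau+\|\psi''''\|_\infty\,\tau\right),
\]
where $C$ is an absolute constant. Moreover, $d_W(f(X),\tilde f(G))\le C^d(\tau^{1/6}+\rho^{1/176})$.
\end{theorem}

The order $\sqrt\tau$ for smooth tests is already attained by a normalized sum of independent biased bits.

The idea of the proof is to observe $X$ through Gaussian noise of decreasing strength. At each time we form the Gaussian counterpart of $f$ with respect to the conditional law of $X$. This hybrid begins as $\tilde f(G)$ and ends as $f(X)$. Its drift has two kinds of terms. Some are small because the influences are low. The others involve cumulants of distinct coordinates, and stability lets us control these by the initial covariances.

\begin{corollary}\label{cor:slice}
Let $0<p<1$ with $pn$ an integer. Let $f$ be any multilinear polynomial of degree at most $d$, where $1\le d\le n/2$, such that $\VV_{\mu_p}[f]\le1$ and $\EE_{\mu_p}[(\partial_if)^2]\le\tau$ for all $i$. Then
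\[
d_W\bigl(f(\nu_{pn}),f(\gamma_p)\bigr)\le\left(\frac{C}{\sqrt{p(1-p)}}\right)^{d}\left(\tau^{1/6}+n^{-1/17}\right).
\]
If $f$ is harmonic, then $\gamma_p$ can be replaced by $\cG_p$.
\end{corollary}

By~\cite[Lemmas 5.2 and 5.4]{FKMW}, the hypotheses of~\cite[Theorem 5.8]{FKMW} imply those of the corollary for $f/2$, with $O_p(\tau+d/n)$ in place of $\tau$. The passage from $\cG_p$ to $\mu_p$ is the case $\rho=0$ of Theorem~\ref{thm:main}. We thus recover that theorem, with better exponents.

\subsection{Arbitrary correlations}

The dependence on $\rho$ cannot be removed from Theorem~\ref{thm:main}. Let $X_1,X_3,\ldots,X_{2m-1}$ be independent fair bits, let $X_{2i}=1-X_{2i-1}$, and take
\[
f=m^{-1/2}\sum_{i=1}^m\left[(x_{2i-1}-\tfrac12)(x_{2i}-\tfrac12)+\tfrac14\right].
\]
Then $X$ is strongly Rayleigh, $\|f\|_X=1$, the influences are $1/m$, and $\tilde f=f$. However, $f(X)=0$, while $f(G)$ tends to $\Nor(0,1/8)$. The remedy is to match the covariance of a larger collection of statistics.

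\begin{theorem}\label{thm:general}
For every $d\ge1$ and $\epsilon>0$ there is $\tau>0$ with the following property. Let $X$ be any strongly Rayleigh vector, and let $f$ be any polynomial of degree at most $d$ with $\|f\|_X\le1$ and $\Inf_i[f]\le\tau$ for all $i$. Then there are a Gaussian vector $Z$, a polynomial $h$ of degree at most $d$, and a coupling of $X$ and $Z$ such that $\|f(X)-h(Z)\|_2\le\epsilon$.
\end{theorem}

\subsection{Negative association}

Both theorems fail for negatively associated vectors, already in degree one.

\begin{theorem}\label{thm:na}
For every integer $r\ge2$ there is $\delta>0$ such that for all large even $n$ there is a negatively associated vector $X$, supported on $\binom{[n]}{n/2}$, with the following two properties. Its mixed moments of order at most $r$ equal those of $\nu_{n/2}$. The harmonic function
\[
f=n^{-1/2}\Bigl(\sum_{i\le n/2}x_i-\sum_{i>n/2}x_i\Bigr)
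\]
satisfies $d_W(f(X),Z)\ge\delta$ for every Gaussian random variable $Z$.
\end{theorem}

Here $\|f\|_X=1$, $\tau=1/n$ and $\rho\le1/n$. So no condition on a bounded number of moments that the slice satisfies can rescue the principle for negatively associated vectors.

\section{Preliminaries}\label{sec:prel}

\paragraph*{Notation}
The letter $C$ denotes an absolute constant that may change between occurrences. For a vector, matrix or tensor, $|\cdot|$ is the Euclidean norm of its entries and $|\cdot|_\infty$ is their largest modulus. The $L^r$ norm of a random variable is $\|\cdot\|_r$. We write $\partial_S=\prod_{i\in S}\partial_i$. We use three elementary facts.

\begin{enumerate}
\item[(F1)] If $M$ is symmetric, $D$ is diagonal and $\pm M\preceq D$, then $M=D^{1/2}M'D^{1/2}$ with $\|M'\|_\op\le1$. Hence $\tr M^r\le\tr D^r$ for $r=2,4$, and $(b^TMa)^2\le(b^TDb)(a^TDa)$. Also $|\tr(MHMH)|\le\sum_{i,j}D_{ii}D_{jj}H_{ij}^2$ for symmetric $H$.
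\item[(F2)] If several tensors are contracted so that each index is paired with an index of a \emph{different} tensor, then the result is at most the product of their norms in absolute value. To see this, merge two tensors at a time along all their common indices and use Cauchy--Schwarz.
\item[(F3)] Let $G\sim\Nor(0,\Sigma)$ with $\Sigma\preceq\mathrm{Id}$, and put $Q^\Sigma=\exp(-\frac12\langle\Sigma,\nabla^2\rangle)Q$, so that $\EE Q^\Sigma(G+z)=Q(z)$. If $Q$ is multilinear of degree at most $d$, then
\[
\|Q^\Sigma(G)\|_2\le\|Q\|_*,\qquad\|Q^\Sigma(G)\|_4\le3^{d/2}\|Q\|_*.
\]
Indeed, $Q^\Sigma(G)=\EE[Q(G+G')\mid G]$ for an independent $G'\sim\Nor(0,\mathrm{Id}-\Sigma)$, and Gaussian hypercontractivity~\cite{ODonnell} applies to $Q(G+G')$.
\end{enumerate}

\subsection{Cumulants of strongly Rayleigh measures}

Let $X$ be strongly Rayleigh with law $\pi$, and let $K(y)=\log\EE e^{\langle y,X\rangle}$. For $y\in\RR^n$, the \emph{tilt} $\pi_y(x)\propto e^{\langle y,x\rangle}\pi(x)$ is strongly Rayleigh, and so is $\one-X$. By~\cite[Theorems 4.2 and 4.9]{BBL}, $X$ is negatively associated, and it is a marginal of a strongly Rayleigh vector of constant Hamming weight.

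We write $\EE_y$ for expectation under $\pi_y$. The following are functions of $y$:
\[
p_j=\partial_jK,\quad \Sigma=\nabla^2K,\quad v_j=\Sigma_{jj},\quad \kappa_j=\partial_j\Sigma,\quad \kappa(u_1,\ldots,u_r)=\partial_{u_1}\cdots\partial_{u_r}K .
\]
As an argument of $\kappa$, an index stands for its basis vector, and a set stands for the list of its elements.

\begin{lemma}\label{lem:sr}
The following hold at every $y\in\RR^n$ and for every $j$.
\begin{enumerate}
\item[(a)] $\sum_{l\ne j}|\Sigma_{jl}|\le v_j\le1/4$. In particular, $\|\Sigma\|_\op\le1/2$.
\item[(b)] If $a_j=0$ then $|a^T\kappa_ja|\le\sum_{l\ne j}|\Sigma_{jl}|a_l^2$. Moreover, $\pm\kappa_j\preceq D_j:=2\diag(|\Sigma_{j1}|,\ldots,|\Sigma_{jn}|)$.
\item[(c)] $K(y+z)$ is holomorphic near $\{z\in\mathbb C^n:|z|_\infty\le1\}$, and $|\partial_jK|\le2$ on this set. For $|z|_\infty\le1/2$ we have $\sum_l|\partial_j\partial_lK(y+z)|\le4$, and hence $\|\nabla^2K(y+z)\|_\op\le4$. For $r\ge2$,
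\begin{equation}\label{eq:multi}
|\kappa(u_1,\ldots,u_r)|\le C_r|u_1|\,|u_2|\,|u_3|_\infty\cdots|u_r|_\infty .
\end{equation}
\end{enumerate}
\end{lemma}

Part (b) rests on the concavity of quotients of hyperbolic polynomials~\cite{BGLS}. The passage from zero-freeness to covariance bounds in (c) is as in~\cite{AASV}.

\begin{proof}
We may assume that $y=0$, that the generating polynomial $g$ is homogeneous, and that $X_j$ is not constant. Then the rows of $\Sigma$ sum to zero and its off-diagonal entries are non-positive. This proves (a).

Write $g=g_0+w_jg_1$ with $g_0,g_1$ free of $w_j$. The derivative $g_1$ is stable. The quotient $h=g_0/g_1$ is homogeneous of degree one, and stability of $g$ gives $\operatorname{Im}h\ge0$ when all variables lie in the upper half-plane. So for real $a$, the real rational function $s\mapsto h(s\one+a)$ has the form $\alpha s+\beta-\sum_i\gamma_i/(s-s_i)$ with $\gamma_i\ge0$. By homogeneity,
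\[
h(\one+\epsilon a)=\alpha+\beta\epsilon-\epsilon^2\textstyle\sum_i\gamma_i+O(\epsilon^3),
\]
so $\nabla^2h(\one)\preceq0$. If $a_j=0$ then $p_j(\epsilon a)=1/(1+h(e^{\epsilon a}))$. Differentiating twice at $\epsilon=0$ gives
\[
a^T\kappa_ja\ge-\sum_{l\ne j}\frac{\partial_lh(\one)}{(1+h(\one))^2}\,a_l^2=\sum_{l\ne j}\Sigma_{jl}a_l^2 .
\]
Replacing $X$ by $\one-X$ preserves $\Sigma$ and negates $\kappa_j$, which gives the matching upper bound. The second claim of (b) follows from the first, from (a), and from $\kappa(j,j,l)=(1-2p_j)\Sigma_{jl}$.

Since $g$ is homogeneous and stable, it has no zero with all $\operatorname{Re}w_l>0$. This region contains $w=e^z$ for $|z|_\infty\le1$. At such a point, either $g_1=0$ and $\partial_jK=0$, or $\operatorname{Re}h\ge0$ and
\[
|\partial_jK|=|w_j|/|w_j+h|\le1/\cos1<2 .
\]
The rest of (c) follows from Cauchy's estimate in directions $u$ with $|u|_\infty\le1$, together with Schur's test.
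\end{proof}

\subsection{Moments of polynomials}

The inverse of the map $f\mapsto\bar f$ is given by
\begin{equation}\label{eq:appell}
f(x)=\bar f(\partial_w)\,e^{\langle w,x\rangle-K(w)}\big|_{w=0},
\end{equation}
as one checks by substituting $x=X+z$ and averaging. Consequently,
\begin{equation}\label{eq:moments}
\EE\prod_{r=1}^\ell f_r(X)=\prod_{r=1}^\ell\bar f_r(\partial_{w_r})\,F\Big|_{w=0},\qquad
F(w_1,\ldots,w_\ell)=\exp\Bigl(K\bigl(\textstyle\sum_rw_r\bigr)-\sum_rK(w_r)\Bigr).
\end{equation}
The next lemma takes the place of hypercontractivity.

\begin{lemma}\label{lem:moments}
Let $X$ be any random vector such that $K$ is holomorphic near $\{|z|_\infty\le1/2\}$ and $\|\nabla^2K\|_\op\le5$ on this set. For every even $\ell$ and every polynomial $f$ of degree at most $d$, we have $\|f(X)\|_\ell\le C_\ell^d\|f\|_X$.
\end{lemma}

\begin{proof}
Let $\theta=1/(2\ell)$. Telescoping the identity
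\[
K(u+w)-K(u)-K(w)=\int_0^1\!\!\int_0^1u^T\nabla^2K(su+tw)\,w\,ds\,dt
\]
gives $\log F=\sum_{r<s}w_r^TM_s(w)w_s$. When all $|w_r|_\infty\le\theta$, the matrices $M_s$ are holomorphic and have operator norm at most $5$.

Let $\zeta_1,\ldots,\zeta_\ell$ be independent and uniform on the torus $\mathbb T^n$, and let $Q(\zeta)=\sum_\alpha\hat f(\alpha)\theta^{-|\alpha|}\zeta^\alpha$. By~\eqref{eq:moments} and Cauchy's formula,
\[
\EE f(X)^\ell=\sum_{(m_{rs})_{r<s}}\EE\left[\prod_{r<s}\frac{(\theta^2\zeta_r^TM_s(\theta\zeta)\zeta_s)^{m_{rs}}}{m_{rs}!}\prod_r\overline{Q(\zeta_r)}\right].
\]
Let $T_i$ lower the exponent of the $i$th variable in a monomial by one, and annihilate monomials that do not contain this variable. On holomorphic functions in $L^2(\mathbb T^n)$, it is the adjoint of multiplication by the $i$th variable. We use this to move all the explicit factors of $\zeta_r$ onto $Q(\zeta_r)$.

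Put $m_{sr}=m_{rs}$ and $m_r=\sum_{s\ne r}m_{rs}$, and let $T^mQ$ be the tensor with entries $T_{i_1}\cdots T_{i_m}Q$. The integrand becomes a contraction of the conjugates of the tensors $T^{m_r}Q(\zeta_r)$ along the matrices $\theta^2M_s$. These matrices have operator norm at most one. By (F2), the term is at most
\[
\prod_r\EE|T^{m_r}Q(\zeta_r)|\Big/\prod_{r<s}m_{rs}!
\]
in absolute value. By Parseval,
\[
\EE|T^mQ|^2\le d(d-1)\cdots(d-m+1)\,\EE|Q|^2\le m!\,2^d\theta^{-2d}\|f\|_X^2 ,
\]
and $T^mQ=0$ for $m>d$. The multinomial theorem gives $m_r!\le\ell^{m_r}\prod_{s\ne r}m_{rs}!$, so the factorials cancel at a cost of at most $\ell^{\ell d/2}$. There are at most $(d+1)^{\ell^2}$ nonzero terms, and the lemma follows.
\end{proof}

\subsection{Stochastic localization}

We use the description of localization from~\cite{EM}. Let $W_t$ be a standard Brownian motion in $\RR^n$, independent of $X$. For $O\subseteq[n]$, let $Y^O_t$ agree with $t(X-\frac12\one)+W_t$ on $O$ and vanish elsewhere. Given this process up to time $t$, the law of $X$ is $\pi_{Y_t^O}$. The process is a diffusion with generator
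\[
\cL_O=\sum_{k\in O}\cL_k,\qquad\cL_k=\tfrac12\partial_k^2+(p_k-\tfrac12)\partial_k .
\]
We omit $O$ when $O=[n]$. Direct differentiation gives, for every function $\phi$,
\begin{equation}\label{eq:generator}
\cL_k\EE_y[\phi(X)]=0,\qquad\cL_k\Sigma_{jl}=-\Sigma_{jk}\Sigma_{kl}.
\end{equation}
Guessing $X_j$ from the sign of the $j$th coordinate of $Y_t$ fails with probability at most $e^{-t/8}$. The conditional mean has no larger mean square error, so
\begin{equation}\label{eq:decay}
\EE\,v_j(Y_t)\le e^{-t/8}.
\end{equation}

\section{On small correlations}\label{sec:small}

We measure the correlation of the $j$th coordinate with the others by
\[
q_j=\sum_{l\ne j}\Sigma_{jl}^2,\qquad\omega_j=q_j^{1/4}.
\]
By Lemma~\ref{lem:sr}(a), $\omega_j^2\le v_j$. Under the hypothesis of Theorem~\ref{thm:main}, also $q_j(0)\le\rho$. We first show that localization cannot increase $q_j$ quickly.

\begin{lemma}\label{lem:gronwall}
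For all $O$, $j$ and $t$, we have $\EE\,q_j(Y_t^O)\le e^{5t/2}q_j(0)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:generator},
\[
\cL_Oq_j=\sum_{k\in O}\sum_{l\ne j}\bigl(\kappa(j,l,k)^2-2\Sigma_{jl}\Sigma_{jk}\Sigma_{kl}\bigr).
\]
The squares with $k\ne j$ sum to at most $q_j$, by the first claim of Lemma~\ref{lem:sr}(b) and (F1). So do the squares with $k=j$, since $|\kappa(j,l,j)|\le|\Sigma_{jl}|$. The triple products with $k\in\{j,l\}$ contribute non-positively. The remaining ones contribute at most $q_j/2$, by Lemma~\ref{lem:sr}(a). Thus $\cL_Oq_j\le\frac52q_j$, and Gr\"onwall's inequality applies.
\end{proof}

It follows that $X_j$ is hard to predict from a noisy copy of the other coordinates, and this bounds its higher cumulants. For $k\ge1$, define the vector
\[
F_{j,k}(y)=\bigl(\kappa(j,B)\bigr)_{B\subseteq[n]\setminus\{j\},\ |B|=k}.
\]

\begin{lemma}\label{lem:scalar}
At every $y$, $|F_{j,k}|\le C^k\omega_j^2$.
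\end{lemma}

\begin{proof}
We may take $y=0$. Let $O=[n]\setminus\{j\}$ and $Y=Y_1^O$. Since $\cL_O(p_j^2)=q_j$, Lemma~\ref{lem:gronwall} gives
\[
\VV\bigl[\EE[X_j\mid Y]\bigr]=\int_0^1\EE\,q_j(Y_t^O)\,dt\le e^{5/2}q_j(0).
\]
Let $Q(z)=\sum_Bc_Bz^B$, where $B$ runs over the $k$-subsets of $O$ and $|c|=1$. Let $h$ be the polynomial with $\EE h(Y+z)=Q(z)$, and let $K_Y$ be the cumulant generating function of $Y$. For $w$ supported on $O$ we have $\EE[X_je^{\langle w,Y\rangle-K_Y(w)}]=\partial_jK(w)$. So~\eqref{eq:appell} gives
\[
\EE[X_jh(Y)]=\sum_Bc_B\,\kappa(j,B),\qquad\EE h(Y)=0 .
\]
Lemma~\ref{lem:moments} applies to $Y$ and shows that $\|h(Y)\|_2\le C^k$. Conditioning on $Y$ and using Cauchy--Schwarz completes the proof.
\end{proof}

We also need a bound that can be summed over $j$ with no loss in the dimension.

\begin{lemma}\label{lem:vector}
At every $y$ and for every $a\in\RR^n$,
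\[
\sum_j\omega_j^{-1}|\partial_aF_{j,k}|^2\le C^k|a|^2 .
\]
If $\omega_j=0$ then $\partial_aF_{j,k}=0$, and the term is omitted.
\end{lemma}

\begin{proof}
Take $y=0$ and write $F_j=F_{j,k}$. We interpolate between two estimates.

First suppose that $|a|_\infty\le1$. Let $c$ be the $j$th row of $\Sigma$ with its $j$th entry set to zero. By Lemma~\ref{lem:sr} and (F1), at every real point
\[
|\partial_aq_j|=2|c^T\kappa_ja|\le2(c^TD_jc)^{1/2}(a^TD_ja)^{1/2}\le2\Bigl(2\sum_l|c_l|^3\Bigr)^{1/2}\le4q_j^{3/4}.
\]
Hence $\omega_j(sa)\le\omega_j(0)+s$ for $s\ge0$. By Lemma~\ref{lem:sr}(c), $|\partial_a^2\partial_jK|\le16$ on the polydisc of radius $1/2$ around any real point. Parseval then gives $|\partial_a^2F_j|\le16\cdot2^k$. Taylor's formula and Lemma~\ref{lem:scalar} yield
\[
s|\partial_aF_j(0)|\le|F_j(sa)|+|F_j(0)|+C^ks^2\le C^k(\omega_j(0)+s)^2 .
\]
Take $s=\omega_j(0)$, or let $s\to0$ if this vanishes. We obtain, for all real and hence all complex $a$,
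\begin{equation}\label{eq:linf}
|\partial_aF_j|\le C^k\omega_j|a|_\infty .
\end{equation}

For the second estimate we use Helson's inequality~\cite{Helson}. It states that a function $\phi=\sum_\alpha\phi_\alpha\zeta^\alpha$, holomorphic near the closed unit polydisc, satisfies
\[
\Bigl(\sum_\alpha|\phi_\alpha|^2\Big/\prod_i(\alpha_i+1)\Bigr)^{1/2}\le\EE_{\zeta\in\mathbb T^n}|\phi(\zeta)| .
\]
Applied to $\phi(\zeta)=\partial_l\partial_jK(\zeta/2)$, it gives $|\partial_lF_j|\le8^{k/2}\,\EE|\partial_l\partial_jK(\zeta/2)|$. Summing over $j$ and using Lemma~\ref{lem:sr}(c),
\begin{equation}\label{eq:lone}
\sum_j|\partial_aF_j|\le C^k\sum_l|a_l| .
\end{equation}

Give the index $j$ mass $\omega_j$, and consider the linear map $a\mapsto(\omega_j^{-1}\partial_aF_j)_j$. By~\eqref{eq:linf} and~\eqref{eq:lone}, it has norm at most $C^k$ from $\ell^r$ to $L^r(\omega;\ell^2)$ for $r=\infty$ and $r=1$. The Riesz--Thorin theorem for Hilbert space valued functions gives the case $r=2$, which is the lemma.
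\end{proof}

\section{Invariance principle}\label{sec:invariance}

\subsection{Main argument}

Let $X$, $f$ and $\psi$ be as in Theorem~\ref{thm:main}. For $y\in\RR^n$ define the multilinear polynomials
\[
P(z)=\EE_yf(X+z),\qquad h=P^{\Sigma},\qquad U_l=\partial P/\partial y_l,\qquad u_l=U_l^\Sigma,
\]
where $\Sigma=\Sigma(y)$ and the superscript is as in (F3). On these polynomials, $\partial_j$ and $\nabla$ act on $z$. The hybrid is
\[
\Phi(y)=\EE\,\psi(h(G_y)),\qquad G_y\sim\Nor(0,\Sigma(y)).
\]
By definition, $\Phi(0)=\EE\psi(\tilde f(G))$. As $t\to\infty$, the measure $\pi_{Y_t}$ converges almost surely to the point mass at $X$, so $\Phi(Y_t)\to\psi(f(X))$.

We first compute the drift of $\Phi$. Put $a=\nabla h$, $H=\nabla^2h$ and $A=\sum_la_l\kappa_l$. Inside expectations, all polynomials are evaluated at $G_y$.

\begin{lemma}\label{lem:drift}
We have
\begin{align*}
\cL\Phi={}&\EE\Bigl[\psi''(h)\Bigl(\tfrac12\bigl(|u|^2-|\Sigma a|^2\bigr)+\sum_{j,l}A_{jl}\,\partial_ju_l+\tfrac14\sum_l\tr(\kappa_lH\kappa_lH)\Bigr)\Bigr]\\
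&+\tfrac12\EE\Bigl[\psi'''(h)\Bigl(\sum_lu_l\,a^T\kappa_la+\tr(AHA)\Bigr)\Bigr]+\tfrac18\EE\Bigl[\psi''''(h)\sum_l(a^T\kappa_la)^2\Bigr].
\end{align*}
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function of the pair $(P,\Sigma)$. All tilts have the same support, so all the matrices $\Sigma(y)$ have the same range. We differentiate only in symmetric directions $M$ supported on that range. For polynomials $h_i=Q_i^\Sigma$ with $Q_i$ fixed, the heat equation gives
\begin{equation}\label{eq:heat}
\partial_\Sigma\,\EE\Psi(h_1,h_2,\ldots)[M]=\tfrac12\sum_{i,i'}\EE\bigl[\Psi_{ii'}\,\nabla h_i^TM\nabla h_{i'}\bigr].
\end{equation}
Here the terms with one derivative of $\Psi$ cancel against the derivative of $Q_i^\Sigma$ in $\Sigma$. In particular, $\Phi_\Sigma[M]=\frac12\EE[\psi''(h)\,a^TMa]$. Differentiating again, and applying~\eqref{eq:heat} to the polynomials $h,a_1,\ldots,a_n$ for the last line, we get
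\begin{align*}
\Phi_{PP}[U_l,U_l]&=\EE[\psi''u_l^2],\\
\Phi_{P\Sigma}[U_l,M]&=\EE[\tfrac12\psi'''u_l\,a^TMa+\psi''a^TM\nabla u_l],\\
\Phi_{\Sigma\Sigma}[M,M]&=\EE[\tfrac14\psi''''(a^TMa)^2+\psi'''(Ma)^TH(Ma)+\tfrac12\psi''\tr(MHMH)].
\end{align*}
By~\eqref{eq:generator}, $\cL P=0$ and $\cL\Sigma=-\Sigma^2$. The chain rule therefore gives
\[
\cL\Phi=\Phi_\Sigma[-\Sigma^2]+\sum_l\bigl(\tfrac12\Phi_{PP}[U_l,U_l]+\Phi_{P\Sigma}[U_l,\kappa_l]+\tfrac12\Phi_{\Sigma\Sigma}[\kappa_l,\kappa_l]\bigr).
\]
This is the stated formula, since $\kappa_la$ is the $l$th column of $A$.
\end{proof}

We bound the drift in terms of the conditional influences $I_j=\|\partial_jP\|_*^2$ and the sums
\[
I=\sum_jI_j,\qquad J=\sum_j\omega_jI_j,\qquad V=\sum_jv_jI_j^2 .
\]
Note that $J\le I$ and $\sum_i\|\partial_i\partial_jP\|_*^2\le dI_j$.

\begin{lemma}\label{lem:operators}
Let $R_l=U_l-(\Sigma\nabla P)_l$. Then
\[
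\sum_l\|R_l\|_*^2\le C^dJ,\quad \sum_l\|U_l\|_*^2\le C^dI,\quad \sum_l\|\partial_jU_l\|_*^2\le C^dI_j,\quad\|\partial_jU_j\|_*^2\le C^d\omega_jI_j .
\]
\end{lemma}

\begin{proof}
As formal series in the derivatives, $P=\exp(K(y+\nabla)-K(y))f$. Since $P$ is multilinear, differentiation in $y_l$ gives
\[
U_l=\sum_{B\neq\emptyset}\kappa(l,B)\,\partial_BP .
\]
Thus $R_l$ is the part of this sum with $|B|\ge2$. By duality, Lemma~\ref{lem:vector} shows that for all real numbers $c_B$,
\[
\sum_l\Bigl(\sum_{2\le|B|\le d}\kappa(l,B)c_B\Bigr)^2\le C^d\sum_j\omega_j\sum_{B\ni j}c_B^2 .
\]
Let $c_B$ be the coefficient of $z^S$ in $\partial_BP$, and sum over $S$. Each coefficient of $P$ arises from at most $2^d$ pairs $(S,B)$, which proves the first bound. The second follows because $\|\Sigma\|_\op\le1$. The third is the second applied to $\partial_jP$ in place of $P$. Finally, only sets $B\not\ni j$ contribute to $\partial_jU_j$. So the fourth bound follows from Lemma~\ref{lem:scalar}, Cauchy--Schwarz and the same count.
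\end{proof}

\begin{lemma}\label{lem:bound}
At every $y$,
\[
|\cL\Phi|\le C^d\bigl(\|\psi''\|_\infty\sqrt{IJ}+\|\psi'''\|_\infty\sqrt{IV}+\|\psi''''\|_\infty V\bigr).
\]
\end{lemma}

\begin{proof}
We use (F3) and Lemma~\ref{lem:operators} throughout. Let $\Lambda=\sum_jv_ja_j^4$. Then $\EE|a|^2\le I$, $\EE|H|^2\le dI$, $\EE|u|^2\le C^dI$ and $\EE\Lambda\le9^dV$. Lemma~\ref{lem:sr}(b) gives
\[
\pm A\preceq2\diag\Bigl(\sum_l|\Sigma_{jl}||a_l|\Bigr)_j,\qquad|a^T\kappa_la|\le2\sum_j|\Sigma_{lj}|a_j^2 .
\]
Since $\sum_l|\Sigma_{jl}|\le2v_j\le1/2$, Jensen's inequality and (F1) imply
\[
|A|\le|a|,\qquad\tr A^4\le C\Lambda,\qquad\sum_l(a^T\kappa_la)^2\le C\Lambda .
\]
This bounds the term with $\psi''''$ in Lemma~\ref{lem:drift}. The factor multiplying $\psi'''$ is at most $C(|u|+|H|)\sqrt\Lambda$ in absolute value, and the expectation of this is at most $C^d\sqrt{IV}$.

Three terms multiply $\psi''$. For the first, $u-\Sigma a=(R_l^\Sigma)_l$, so $\EE\bigl||u|^2-|\Sigma a|^2\bigr|\le C^d\sqrt{IJ}$.

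For the second, we separate the diagonal, and apply Lemma~\ref{lem:vector} with $k=1$ to the off-diagonal entries $A_{jl}=\kappa(a,j,l)$. This gives
\[
\Bigl|\sum_{j,l}A_{jl}\,\partial_ju_l\Bigr|\le|a|\Bigl(\sum_j(\partial_ju_j)^2\Bigr)^{1/2}+C|a|\Bigl(\sum_j\omega_j|\partial_ju|^2\Bigr)^{1/2}.
\]
The expectation of the right-hand side is at most $C^d\sqrt{IJ}$.

For the third, $H$ has zero diagonal because $h$ is multilinear. For $i\ne j$,
\[
\sum_l|\Sigma_{li}||\Sigma_{lj}|\le\sqrt{q_j}\Bigl(v_j+\sum_{l\ne j}|\Sigma_{li}|\Bigr)\le\omega_j .
\]
By (F1), $\sum_l|\tr(\kappa_lH\kappa_lH)|\le4\sum_{i,j}\omega_jH_{ij}^2$. The expectation is at most $4dJ\le4d\sqrt{IJ}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $I_j(Y_t)=\sum_{S\ni j}\EE[\partial_Sf(X)\mid Y_t]^2$. By Jensen's inequality and Lemma~\ref{lem:moments},
\[
\|I_j(Y_t)\|_4\le\sum_{S\ni j}\|\partial_Sf(X)\|_8^2\le C^d\sum_{S\ni j}\|\partial_Sf\|_X^2\le C^d\Inf_j[f].
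\]
Also $\sum_j\Inf_j[f]\le d$. Cauchy--Schwarz and~\eqref{eq:decay} now give
\[
\EE I(Y_t)\le C^d,\qquad\EE J(Y_t)\le C^d\max_j\|\omega_j(Y_t)\|_2,\qquad\EE V(Y_t)\le C^d\tau e^{-t/16}.
\]
For fixed $X$ and $f$, the function $\Phi$ and its first two derivatives are bounded in $y$. So Dynkin's formula gives
\[
\EE\psi(f(X))-\EE\psi(\tilde f(G))=\int_0^\infty\EE\,\cL\Phi(Y_t)\,dt .
\]
Put $\cR=\int_0^\infty\max_j\|\omega_j(Y_t)\|_2^{1/2}\,dt$. By Lemma~\ref{lem:bound},
\begin{equation}\label{eq:smooth}
|\EE\psi(f(X))-\EE\psi(\tilde f(G))|\le C^d\bigl(\|\psi''\|_\infty\cR+\|\psi'''\|_\infty\sqrt\tau+\|\psi''''\|_\infty\tau\bigr).
\end{equation}
Convolving a $1$-Lipschitz function with $\Nor(0,\eta^2)$ changes it by at most $\eta$, and makes its $k$th derivative $O(\eta^{1-k})$ for $k=2,3,4$. Taking $\eta=\tau^{1/6}+\cR^{1/2}$ gives
\begin{equation}\label{eq:wasserstein}
d_W(f(X),\tilde f(G))\le C^d(\tau^{1/6}+\cR^{1/2}).
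\end{equation}
Finally, Lemma~\ref{lem:gronwall} and~\eqref{eq:decay} show that
\begin{equation}\label{eq:omega}
\|\omega_j(Y_t)\|_2^{1/2}\le\min\bigl((\EE q_j(Y_t))^{1/8},e^{-t/32}\bigr)\le\min\bigl(\rho^{1/8}e^{5t/16},e^{-t/32}\bigr).
\end{equation}
The two exponentials cross at the value $\rho^{1/88}$, so $\cR\le C\rho^{1/88}$. Substituting this in~\eqref{eq:smooth} and~\eqref{eq:wasserstein} proves the theorem.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:slice}]
Let $X\sim\nu_{pn}$, $v=p(1-p)$ and $F(z)=f(p\one+z)$. After subtracting a constant from $f$ and multiplying it by $v^{d/2}$, we have $\|F\|_*\le1$ and $\|\partial_iF\|_*^2\le\tau$. We may assume that $\tau\le1$.

We first compare $f$ with $\tilde f$. Let $\xi=X-p\one$ and $m_k=\EE[\xi_1\cdots\xi_k]$, and define $m_k'$ in the same way from $G$. Put $E_k=\sum_{|B|=k}\partial_B$. Then
\[
\EE f(X+z)=\sum_{k\le d}m_kE_kF(z),\qquad\EE f(G+z)=\sum_{k\le d}m_k'E_kF(z),\qquad\|E_kF\|_*^2\le2^d\frac{n^k}{k!}\|F\|_*^2 .
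\]
The identities $\sum_i\xi_i=0$ and $\xi_i^2=(1-2p)\xi_i+v$, and Gaussian integration by parts, give
\[
(n-k)m_{k+1}=-k(1-2p)m_k-kv\,m_{k-1},\qquad(n-1)m'_{k+1}=-kv\,m'_{k-1}.
\]
Rewrite these in terms of $b_k=m_k\sqrt{n^k/k!}$ and $b_k'=m'_k\sqrt{n^k/k!}$. For $k\le n/2$, the coefficients of the two recurrences are bounded and differ by $O(k/\sqrt n)$. Both sequences begin with $1,0$. Hence $|b_k|,|b_k'|\le C^k$ and $|b_k-b'_k|\le C^k/\sqrt n$.

Since $E_k$ commutes with $\partial_i$, it follows that $\|f\|_X\le C^d$ and $\Inf_i[f]\le C^d\tau$. By (F3), $\|f(G)-\tilde f(G)\|_2\le C^d/\sqrt n$. Next, $\gamma_p$ is the law of $p\one+\lambda(G-p\one)$ with $\lambda=\sqrt{1-1/n}$. We have $\|F(\lambda\,\cdot)-F\|_*\le d/n$, so the same bounds give $d_W(f(G),f(\gamma_p))\le C^d/n$.

By~\eqref{eq:wasserstein}, it remains to show that $\cR=O(n^{-1/8}\log n)$. Let $D(y)\ge0$ be the sum of the entropies of the marginals of $\pi_y$ minus the entropy of $\pi_y$. The latter entropy equals $K(y)-\langle y,\nabla K(y)\rangle-\EE_y\log\pi(X)$, which $\cL$ maps to $-\frac12\sum_jv_j$. The entropy of the $j$th marginal is mapped to $-(v_j^2+q_j)/(2v_j)$. Hence $\cL D\le-2\sum_jq_j$. For the slice, $D(0)\le\log(n+1)$. By symmetry,
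\[
\int_0^\infty\EE\,q_j(Y_t)\,dt\le\frac{\log(n+1)}{2n}.
\]
Now use the first inequality in~\eqref{eq:omega}, with H\"older's inequality for $t\le4\log n$ and with the exponential bound for larger $t$.

Finally, a harmonic polynomial is invariant under translation along $\one$. It therefore has the same law under $\gamma_p$ and $\cG_p$, as observed in~\cite{FKMW}.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $\delta=C^d(\tau^{1/6}+\rho^{1/176})$, and suppose that $\tilde f(G)$ has variance $\sigma^2>0$. Then
\[
\sup_s\bigl|\Pr[f(X)\le s]-\Pr[\tilde f(G)\le s]\bigr|=O\bigl(d(\delta/\sigma)^{1/(d+1)}\bigr).
\]
\end{corollary}

\begin{proof}
The Carbery--Wright inequality~\cite{CW} states that $\Pr[|\tilde f(G)-s|\le\eta\sigma]=O(d\eta^{1/d})$. Approximate the indicator of $(-\infty,s]$ from above and below by ramps of width $\eta\sigma$. This bounds the difference by $O(d\eta^{1/d})+\delta/(\eta\sigma)$. Take $\eta=(\delta/\sigma)^{d/(d+1)}$.
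\end{proof}

\section{Arbitrary correlations}\label{sec:general}

We prove Theorem~\ref{thm:general} by compactness. Fix a sequence of strongly Rayleigh vectors $X$, of arbitrary dimensions. In this section, polynomials in $x$ and tensors are sequences indexed in the same way, of bounded degree or order. Limits are taken along a fixed non-principal ultrafilter, and constants may depend on the degrees.

For a symmetric tensor $a$ of order $k$, let $\Pi(a)$ be the polynomial with $\EE\,\Pi(a)(X+z)=\langle a,z^{\otimes k}\rangle$. Its top-degree part is $\langle a,x^{\otimes k}\rangle$. Every polynomial has a unique expansion $f=\sum_k\Pi(a_k)$. Up to constant factors, $\|f\|_X^2$ equals $\sum_k|a_k|^2$, and $\Inf_i[f]$ equals $\sum_{k\ge1}|a_k(e_i,\cdot)|^2$.

Call a tensor $a$ of order $k\ge1$ \emph{diffuse} if $|a|$ is bounded and $\max_i|a(e_i,\cdot)|\to0$. Call a polynomial $f$ diffuse if $\|f\|_X$ is bounded and $\max_i\Inf_i[f]\to0$. A \emph{flattening} of a tensor is the matrix obtained by splitting its indices into two nonempty groups. A diffuse symmetric tensor is \emph{regular} if the operator norms of all its flattenings tend to zero. This is a limiting form of the eigenregularity of~\cite{DS}.

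\begin{lemma}\label{lem:structure}
Let $f$ be diffuse of degree at most $k$, and let $\epsilon>0$. There are regular tensors $a_1,\ldots,a_m$ and a fixed polynomial $h$ of degree at most $k$ such that $f'=h(\Pi(a_1),\ldots,\Pi(a_m))$ has degree at most $k$ in $x$ and $\lim\|f-f'\|_X\le\epsilon$.
\end{lemma}

\begin{proof}
Leibniz's rule and Lemma~\ref{lem:moments} give
\[
|\widehat{f_1f_2}(\alpha)|\le C\sum_{\beta+\gamma=\alpha}\|\partial^\beta f_1\|_X\|\partial^\gamma f_2\|_X .
\]
The sum has boundedly many terms, and $\sum_\beta\|\partial^\beta f_i\|_X^2\le C\|f_i\|_X^2$. Therefore
\begin{equation}\label{eq:product}
\|f_1f_2\|_X\le C\|f_1\|_X\|f_2\|_X .
\end{equation}
Applying this to the two terms of $\partial_i(f_1f_2)$ shows that products of diffuse polynomials are diffuse.

We use induction on $k$, the case $k=0$ being clear. Bounded sequences of symmetric $k$-tensors, modulo those tending to zero, form a Hilbert space with inner product $\lim\langle a,a'\rangle$. The diffuse ones form a closed subspace $\mathcal H$. Let $\mathcal D\subseteq\mathcal H$ be the closed span of the symmetrized products $b\odot c$ of diffuse symmetric tensors whose orders are positive and sum to $k$.

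We claim that every $a\in\mathcal H$ orthogonal to $\mathcal D$ is regular. Otherwise some flattening $M$ has top singular value $\sigma$ with $\lim\sigma>0$. Its unit singular vectors satisfy $b=Mc/\sigma$ and $c=M^Tb/\sigma$. They are therefore symmetric, and they are diffuse because $a$ is. But $\langle a,b\odot c\rangle=\sigma$, a contradiction.

The top tensor of $f$ can thus be written as $a+\sum_sb_s\odot c_s+e$. Here $a$ is regular, the sum is finite, and $e$ is diffuse with $\lim|e|$ as small as we like. The polynomial
\[
f-\Pi(a)-\sum_s\Pi(b_s)\Pi(c_s)-\Pi(e)
\]
is diffuse and has degree less than $k$. Apply the induction hypothesis to it, and to each $\Pi(b_s)$ and $\Pi(c_s)$. By~\eqref{eq:product}, the total error can be made at most $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:clt}
If $a_1,\ldots,a_m$ are regular, then all mixed moments of $\Pi(a_1)(X),\ldots,\Pi(a_m)(X)$ converge to those of a centered Gaussian vector.
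\end{lemma}

\begin{proof}
Since repetitions are allowed, it suffices to consider $\EE\prod_r\Pi(a_r)(X)$. Call the index positions of $a_r$ the \emph{legs} of \emph{row} $r$. Expanding~\eqref{eq:moments} gives the diagram formula of~\cite{GS}. A \emph{diagram} is a partition of all the legs into blocks, each meeting at least two rows. Its value is the contraction of $\bigotimes_ra_r$ with one cumulant tensor $\kappa$ for each block, and the moment is the sum of these values.

Values multiply over connected components, and the diagrams on two given rows sum to their covariance. By Wick's formula, it is enough to show that every connected diagram with at least three rows has value tending to zero.

First, every flattening of a cumulant tensor has bounded operator norm. Indeed, if $\xi_2,\ldots,\xi_k$ are independent uniform sign vectors, then any $k$-tensor $b$ satisfies
\[
b=\EE[b(\cdot,\xi_2,\ldots,\xi_k)\otimes\xi_2\otimes\cdots\otimes\xi_k],\qquad\EE|b(\cdot,\xi_2,\ldots,\xi_k)|^2=|b|^2 .
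\]
Representing two tensors $b,c$ in this way and using~\eqref{eq:multi} gives $|\langle\kappa,b\otimes c\rangle|\le C|b||c|$.

We can therefore \emph{absorb} a block into any row that it meets, by applying the corresponding flattening to the legs of that row in the block. This multiplies the norm of the row by at most a constant. The new legs are paired directly with the remaining legs of the block, all of which lie in other rows.

Suppose first that every block meets exactly two rows. By connectivity, we can number the rows so that row $1$ shares a block with row $2$ and another block with a third row. Absorb all blocks, and flatten row $1$ into the legs paired with row $2$ and the rest. The resulting matrix is a flattening of $a_1$ multiplied on both sides by bounded operators, so its operator norm tends to zero. Contracting rows $1$ and $2$ thus gives a tensor whose norm tends to zero, and (F2) finishes this case.

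Now suppose that some block meets exactly the rows $1,\ldots,s$, with $s\ge3$. Absorb all the other blocks. In the remaining block, keep one leg from each of these $s$ rows. Cut every other pairing of indices by writing $\delta_{ij}=\EE[\xi(i)\xi(j)]$, using a fresh sign vector $\xi$ each time. The value becomes
\[
\EE\Bigl[\kappa(b_1,\ldots,b_s,\xi,\xi',\ldots)\prod_{r>s}b_r\Bigr],
\]
where $b_r$ is a random vector for $r\le s$ and a random scalar for $r>s$. Each $b_r$ is multilinear in independent sign vectors. Hence $\EE|b_r|^2\le C$ and $\EE\,b_1(i)^2\le C|a_1(e_i,\cdot)|^2$. By hypercontractivity on the cube~\cite{ODonnell}, all moments of $|b_r|$ are bounded, and
\[
\EE|b_1|_\infty^4\le C\sum_i|a_1(e_i,\cdot)|^4\to0 .
\]
Since $s\ge3$, the bound~\eqref{eq:multi} shows that the integrand is at most $C|b_1|_\infty\prod_{r\ge2}|b_r|$ in absolute value. H\"older's inequality completes the proof.
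\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If the theorem fails for some $d$ and $\epsilon$, take a sequence of counterexamples with $\tau\to0$. Then $f$ is diffuse. By Lemmas~\ref{lem:structure} and~\ref{lem:moments}, there are a fixed polynomial $h$ of degree at most $d$ and regular tensors $a_r$ such that the vector $\Xi=(\Pi(a_r)(X))_r$ satisfies $\lim\|f(X)-h(\Xi)\|_2\le\epsilon/2$.

By Lemma~\ref{lem:clt}, $\Xi$ converges to a Gaussian vector $Z$ in moments, and hence in law. So $h(\Xi)$ converges to $h(Z)$ in law and in second moment, which is convergence in the quadratic Wasserstein distance. Some member of the sequence then satisfies the conclusion of the theorem, a contradiction.
\end{proof}

This proof uses the strong Rayleigh property only through Lemma~\ref{lem:sr}(c) at $y=0$.

\section{Negative association}\label{sec:na}

We use the theorem of Feder and Mihail~\cite{FeM}, see also~\cite[Section 4]{BBL}. It states that a measure supported on a slice is negatively associated if distinct coordinates have non-positive covariance under the measure and under every conditioning of it on the values of some coordinates. The log-concavity argument below follows the treatment of exchangeable measures by Pemantle~\cite{Pemantle}.

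\begin{proof}[Proof of Theorem~\ref{thm:na}]
Let $n=2m$, $\nu=\nu_m$, $L=[m]$ and $N=\sum_{i\in L}x_i$. On the slice, $f=(2N-m)/\sqrt n$. By counting dimensions, there is a function
\[
u_n(s)=\sum_{l=1}^{r+2}\theta_l\cos(ls),\qquad\sum_l|\theta_l|=1,
\]
such that $\EE_\nu[u_n(f)f^k]=0$ for $0\le k\le r$. Let $X$ have density $1+\eta u_n(f)$ with respect to $\nu$, where $\eta\in(0,1/2]$ depends only on $r$ and is chosen below. Under $\nu$, the conditional expectation given $N$ of a monomial of degree at most $r$ is a polynomial in $N$ of degree at most $r$. So $X$ has the required moments.

Let $a_j$ be the value of the density when $N=j$. The second differences of $\log a_j$ are $O_r(\eta/n)$ in absolute value. We choose $\eta$ so small that $a_{j-1}a_{j+1}\le(1+1/m)a_j^2$. The generating polynomial of $X$ is proportional to
\[
\sum_{j=0}^ma_j\,e_j(w_L)\,e_{m-j}(w_{L^c}),
\]
where $e_j$ now denotes the $j$th elementary symmetric polynomial. We check that distinct coordinates have non-positive covariance under every tilt $w=e^y$. Conditionings are limits of tilts, so negative association will follow.

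Newton's inequalities give $e_j^2\ge(1+1/m)e_{j-1}e_{j+1}$ for $m$ positive variables. Hence the positive sequence $b_j=a_je_{m-j}(w_{L^c})$ is log-concave. For distinct $i,i'\in L$, the covariance has the sign of $c_0c_2-c_1^2$, where
\[
c_s=\sum_jb_{j+s}\,e_j(w_{L\setminus\{i,i'\}}).
\]
This sequence is a convolution of log-concave sequences, so $c_0c_2\le c_1^2$. The same argument applies to pairs in $L^c$. Now let $i\in L$ and $i'\notin L$. These coordinates are independent given $N$. The odds of $X_i=1$ given $N=j$ are $w_ie_{j-1}(w_{L\setminus\{i\}})/e_j(w_{L\setminus\{i\}})$, which increase with $j$. Likewise, the odds of $X_{i'}=1$ decrease with $j$. So this covariance is also non-positive.

Under $\nu$, the function $f$ tends in law to $\Nor(0,1/4)$, with bounded fourth moments. Every subsequence of $(u_n)$ has a further subsequence that converges uniformly to a nonzero trigonometric polynomial $u$. Along it, the law of $f(X)$ tends to the measure with density $1+\eta u$ with respect to $\Nor(0,1/4)$. This measure has mean $0$ and variance $1/4$ because $r\ge2$, and it differs from $\Nor(0,1/4)$. It is therefore not Gaussian. Since the Gaussian laws, including point masses, form a weakly closed set, the distance from $f(X)$ to this set is bounded below for large $n$.
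\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Determine the optimal power of $\rho$ in Theorem~\ref{thm:main}. Is the error for smooth tests at most $C^d\sqrt{\tau+\rho}$?
\item Prove Theorem~\ref{thm:general} with $\tau$ polynomial in $\epsilon$.
\item The norm $\|f\|_X$ can be much larger than $\|f(X)\|_2$, for example when the marginals tend to zero. Find a version of Theorem~\ref{thm:main} suited to that regime.
\end{enumerate}

\end{document}
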